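\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{Nearly-uniform degree distributions by sorting and rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, if $d=o(n)$, then any $d$-regular graph on $n$ vertices has a spanning subgraph in which each of the degrees $0,1,\dots,d$ occurs $(1+o(1))n/(d+1)$ times. This was conjectured by Alon and Wei and first proved by Montgomery, Pokrovskiy and Sudakov. After one random labelling of the vertices, our construction is deterministic. It consists of a sort, a greedy pass and the rounding of a flow.
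\end{abstract}

\section{Introduction}\label{sec:intro}

Put a weight on each edge of a graph, and call the total weight at a vertex its weighted degree. How varied can these degrees be made when only a few weights are available? Asking that adjacent vertices be distinguished leads to the 1--2--3 problem, and asking that all vertices be distinguished leads to irregularity strength (see, e.g.,~\cite{KKP10,KKP11}). When the only weights are $0$ and $1$, we are choosing a spanning subgraph. A subgraph of a $d$-regular graph has just $d+1$ possible degrees, and Alon and Wei~\cite{AW} predicted that the vertices can always be shared almost perfectly between them.

\begin{conjecture}\label{conj:exact}
If $G$ is $d$-regular and has $n$ vertices, then $G$ has a spanning subgraph in which, for each $0\le k\le d$, the number of vertices of degree $k$ is within $2$ of $n/(d+1)$.
\end{conjecture}

\noindent
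Ma and Xie~\cite{MX} proved this with an error of $2d^2$ instead of $2$. Cao, Tang and Wu~\cite{CTW} proved it as stated when $d\le n^{1/12-c}$, for any fixed $c>0$ and large $n$.

Alon and Wei also conjectured an asymptotic form, in which $d=o(n)$ and the error is $o(n/(d+1))$. The main tool here has been the \emph{irregular random subgraph} $H_0\subset G$ of Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP}. The vertices receive independent \emph{labels} $x_v$, each uniform in $[0,1]$, and
\[
E(H_0)=\{uv\in E(G):x_u+x_v\ge 1\}.
\]
This subgraph was shown to have the required degree distribution with high probability for $d=o((n/\log n)^{1/4})$ in~\cite{FGKP}, for $d=o((n/\log n)^{1/3})$ in~\cite{AW}, and for $d=o(n/\log^{12}n)$ by Fox, Luo and Pham~\cite{FLP}. By modifying $H_0$, Montgomery, Pokrovskiy and Sudakov~\cite{MPS} then reached the whole range.

\begin{theorem}[\cite{MPS}]\label{thm:main}
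Given $\eps>0$, there exists $\lambda>0$ with the following property. If $G$ is a $d$-regular graph on $n$ vertices and $d\le\lambda n$, then some spanning subgraph of $G$ has $(1\pm\eps)\frac{n}{d+1}$ vertices of degree $k$ for every $0\le k\le d$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The proof in~\cite{MPS} starts from a variance bound in~\cite{FLP} and builds a degree correction function interval by interval. It then makes the corrections using a pruned random vertex set, a random orientation and a random process, whose analysis needs two martingale inequalities. Here the labels are the only random choice, and the corrections are given by a single formula. We quote only standard concentration inequalities, and no earlier result on irregular subgraphs.

Several of the ideas come from earlier work. From~\cite{MPS} we take the plan of correcting $H_0$ along edges into a small set. We also take the observation that, if enough vertices have degree below each threshold, then after sorting the low degrees need only be increased. Small correcting sets appear earlier in work of Przyby{\l}o~\cite{Prz} and of Alon and Wei~\cite{AW}. Our greedy pass lets each vertex move between two permitted degrees. This is Kalkowski's device, developed in~\cite{KKP10,KKP11} and applied inside the small set in~\cite{Prz}. Finally, Alon and Wei~\cite{AW} obtained irregular subgraphs by rounding fractional weights.

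The savings come from three places. First, one variance bound for cumulative degree counts handles all the thresholds at once. Second, the small set is simply the middle of the sorted order. Third, we run Kalkowski's device with a small fractional step on the edges \emph{leaving} this set, and round in such a way that few vertices outside it are affected. We outline the argument in Section~\ref{sec:sketch} and give it in full in Section~\ref{sec:proof}.

\section{Preliminaries}

This section contains an outline of the proof, our conventions, and the standard facts that we need.

\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

For small $d$, the graph $H_0$ itself will do. For large $d$, we fix a small constant $\eta$, put $p=\eta^2$, and take three steps.

\smallskip
\noindent\textbf{Step 1: labelling.}
We choose the labels so that they are evenly spread in every neighbourhood and so that, for every $k$, at least $(1-o(1))kn/(d+1)$ vertices have degree less than $k$ in $H_0$, and likewise in $G\setminus H_0$.

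\smallskip
\noindent\textbf{Step 2: sorting.}
We list the vertices by their degree in $H_0$, call the middle $pn$ of them $Z$, and cut the others into equal consecutive blocks $W_0,\dots,W_d$. The vertices of $W_i$ are meant to have degree $i$. Such a vertex has about $(1-p)i$ neighbours in $H_0$ outside $Z$, and about $pd$ neighbours in $G$ inside $Z$. It therefore reaches weighted degree exactly $i$ if its edges to $Z$ share a suitable weight close to $i/d$. The counts in Step~1 keep this weight in $[0,1]$ even when $i$ is near $0$ or $d$.

\smallskip
\noindent\textbf{Step 3: spreading and rounding.}
We now allow each vertex of $W_i$ to have weighted degree $i$ or $i+\eta$. This lets each vertex of $Z$ in turn move its own weighted degree across an interval of length $\eta d/2$, and it picks the least used integer part. Each integer is then used $O(pn/(\eta d))=O(\eta n/d)$ times in $Z$. Finally, we round the weights to $0$ and $1$ while nearly preserving each degree and the degree sum of each $W_i$. Only about an $\eta$-fraction of $W_i$ can then miss its target.

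\subsection{Notation}

Graphs are finite and simple. We write $N_G(v)$ for the neighbourhood of $v$, $d_G(v)$ for its size, and $d_G(v,U)=|N_G(v)\cap U|$. The spanning subgraph of $G$ formed by the edges not in $H$ is $G\setminus H$. For $f:E(G)\to[0,1]$, the sum of $f$ over the edges at $v$ is $d_f(v)$. The length of a real interval $J$ is $|J|$, and $a=b\pm c$ means $|a-b|\le c$. By $\alpha\ll\beta$ we mean that $\alpha$ is positive and sufficiently small in terms of $\beta$. All constants implied by $O(\cdot)$ are absolute.

\subsection{Concentration inequalities and rounding}

Besides Chebyshev's inequality, we use two classical bounds. For the first, see~\cite[Theorem~3.1]{BLM}.

\begin{lemma}[Efron--Stein inequality]\label{lem:ES}
Let $X$ be a bounded function of independent random variables $x_1,\dots,x_n$. For each $u$, let $X_u$ be a bounded function of these variables which does not depend on $x_u$. Then $\Var(X)\le\sum_u\E(X-X_u)^2$.
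\end{lemma}

The second is the Dvoretzky--Kiefer--Wolfowitz inequality in the form given by Massart~\cite{Mas}, with an error of $\gamma/2$ allowed at each end of an interval.

\begin{lemma}\label{lem:DKW}
Let $\gamma>0$, and take $d$ independent uniform points in $[0,1]$. With probability at least $1-2\exp(-\gamma^2d/2)$, every interval $J\subset[0,1]$ contains $(|J|\pm\gamma)d$ of them.
\end{lemma}

A \emph{circulation} in a directed graph is a real function on the arcs for which inflow equals outflow at every node. We recall the integrality theorem for flows, with its usual proof.

\begin{lemma}\label{lem:flow}
For every circulation $g$, there is a circulation whose value on each arc $e$ is $\lfloor g(e)\rfloor$ or $\lceil g(e)\rceil$.
\end{lemma}

\begin{proof}
No node meets exactly one arc of non-integer value. So, if there are such arcs, they contain a cycle (ignoring directions). Push flow around this cycle until one of its values first becomes an integer, and repeat.
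\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Step~1 is carried out in Section~\ref{sec:random}, and Step~3 is isolated as a deterministic lemma in Section~\ref{sec:round}. In Section~\ref{sec:final}, we join them using Step~2.

\subsection{Properties of the irregular random subgraph}\label{sec:random}

Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge1$, and let $H_0$ be its irregular random subgraph. For $0\le k\le d+1$, set
\[
S_k=\#\{v\in V(G):d_{H_0}(v)<k\}\qquad\text{and}\qquad \mu_k=\frac{kn}{d+1}.
\]
Note that $S_0=\mu_0$ and $S_{d+1}=\mu_{d+1}$. We discard the null event that two of the $2n$ numbers $x_v,1-x_v$ coincide. Replacing every label $x_v$ by $1-x_v$ then exchanges $H_0$ with $G\setminus H_0$.

Fox, Luo and Pham~\cite{FLP} bounded the variance of the number of vertices of one given degree. We need a cumulative version. Like their proof, and like the calculation of the mean in~\cite{AW} which we repeat below, ours rests on counting positions in a random order.

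\begin{lemma}\label{lem:var}
For each $1\le k\le d$, we have $\E S_k=\mu_k$ and $\Var(S_k)\le 8\mu_k$.
\end{lemma}

\begin{proof}
The degree $d_{H_0}(v)$ counts the labels on $N_G(v)$ which exceed $1-x_v$. These labels and $1-x_v$ are $d+1$ independent uniform numbers, so $d_{H_0}(v)$ is uniform on $\{0,\dots,d\}$. Hence $\E S_k=\mu_k$.

For each vertex $u$, let $X_u$ be the number of vertices of degree less than $k$ in $H_0-u$, which does not depend on $x_u$. Let $M_u$ be the number of $v\in N_{H_0}(u)$ with $d_{H_0}(v)=k$. Then $S_k-X_u=\mathbf 1[d_{H_0}(u)<k]-M_u$. Also, $\sum_uM_u$ is $k$ times the number of vertices of degree $k$, and so has mean $\mu_k$. By Lemma~\ref{lem:ES},
\begin{equation}\label{eq:ES}
\Var(S_k)\le \mu_k+\sum_u\E M_u^2=2\mu_k+\sum_u\E\big(M_u(M_u-1)\big).
\end{equation}
There are $nd(d-1)$ triples $(u,v,w)$ in which $v$ and $w$ are distinct neighbours of $u$ in $G$. It therefore suffices to show that, for each such triple,
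\begin{equation}\label{eq:triple}
\P(\text{$v$ and $w$ are both counted by $M_u$})\le\frac{6k}{(d-1)d(d+1)},
\end{equation}
for then the last sum in \eqref{eq:ES} is at most $6\mu_k$.

Form $G'$ from $G$ by deleting the edge $vw$, if it is present, so that $v$ and $w$ have the same degree $d'\ge d-1$ in $G'$. If $v$ is counted by $M_u$, then the following event $E_v$ occurs:
\begin{center}
of the labels on $N_{G'}(v)$, exactly $k-1$ or $k$ exceed $1-x_v$, and fewer than $k$ exceed $x_u$.
\end{center}
Define $E_w$ in the same way. Given all the labels except $x_v$ and $x_w$, the event $E_v$ depends only on $x_v$, and $E_w$ only on $x_w$. If $\rho_v$ and $\rho_w$ are their conditional probabilities, then
\[
\P(E_v\cap E_w)=\E(\rho_v\rho_w)\le\tfrac12(\E\rho_v^2+\E\rho_w^2).
\]
Now $\E\rho_v^2$ is the probability that $E_v$ holds both for $x_v$ and for an independent copy $x_v'$ of $x_v$. List $1-x_v$, $1-x_v'$ and the $d'$ labels on $N_{G'}(v)$ in decreasing order, which is a uniformly random order. The first two numbers must occupy two of the positions $k,k+1,k+2$, and this has probability at most $6/((d'+1)(d'+2))$. Independently of their positions, fewer than $k$ of the $d'$ labels exceed $x_u$ with probability at most $k/d'$. So $\E\rho_v^2\le 6k/(d'(d'+1)(d'+2))$. The same holds for $w$, and \eqref{eq:triple} follows.
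\end{proof}

\begin{lemma}\label{lem:labels}
Let $\lambda\ll\gamma<1$ and $n^{1/4}\le d\le\lambda n$. Then the labels can be chosen so that the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item For each $v\in V(G)$ and each interval $J\subset[0,1]$, there are $(|J|\pm\gamma)d$ vertices in $N_G(v)$ with label in $J$.\label{A1}
\item For each $0\le k\le d+1$, each of $H_0$ and $G\setminus H_0$ has at least $(1-\gamma)\mu_k$ vertices of degree less than $k$.\label{A2}
\end{enumerate}
\end{lemma}

\begin{proof}
As $n\ge1/\lambda$, Lemma~\ref{lem:DKW} shows that \ref{A1} fails with probability at most $2n\exp(-\gamma^2n^{1/4}/2)<1/3$. By symmetry, it remains to show that \ref{A2} fails for $H_0$ with probability less than $1/3$.

Let $\delta=\gamma/2$ and $k_j=\lceil(1+\delta)^j\rceil$ for $j\ge0$. By Lemma~\ref{lem:var} and Chebyshev's inequality, the probability that $S_{k_j}<(1-\delta)\mu_{k_j}$ for some $k_j\le d$ is at most
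\[
\sum_{j\ge0}\frac{8(d+1)}{\delta^2n(1+\delta)^j}\le\frac{32\lambda}{\delta^3}<\frac13.
\]
Suppose there is no such $k_j$. Given $1\le k\le d$, take the largest $j$ with $(1+\delta)^j\le k$. Then $k/(1+\delta)\le k_j\le k$, so $S_k\ge S_{k_j}\ge\frac{1-\delta}{1+\delta}\mu_k\ge(1-\gamma)\mu_k$.
\end{proof}

\subsection{From edge weights to a subgraph}\label{sec:round}

The next lemma assumes nothing about the weighted degrees in $Z$. This is why we can ignore the side effects of our corrections.

\begin{lemma}\label{lem:round}
Let $0<\eta<1/2$ and $D>0$. Let $G$ be a graph with a vertex partition $W_0\cup\dots\cup W_d\cup Z$ in which every $W_i$ has size $m$. Suppose that $f:E(G)\to[0,1]$ satisfies the following.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item Every edge whose weight is not $0$ or $1$ has exactly one end in $Z$.\label{B1}
\item For each $0\le i\le d$ and $v\in W_i$, we have $d_f(v)=i$.\label{B2}
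\item Each vertex of $Z$ lies in at least $D$ edges with weight in $[\eta,1-\eta]$.\label{B3}
\end{enumerate}
Then $G$ has a spanning subgraph $H$ with $m\pm\big(\eta m+\frac{2|Z|}{\eta D}+3\big)$ vertices of degree $k$ for every $0\le k\le d$.
\end{lemma}

\begin{proof}
Let $W=V(G)\setminus Z$. We visit the vertices of $Z$ one at a time. On visiting $z$, we alter $f$ only on edges between $z$ and $W$, and we always maintain that
\begin{equation}\label{eq:two}
d_f(v)\in\{i,i+\eta\}\qquad\text{for all $0\le i\le d$ and $v\in W_i$.}
\end{equation}
When we reach $z$, its edges from \ref{B3} still have their original weights, and by \ref{B1} they lead to distinct vertices of $W$. To \emph{switch} such an edge $vz$, where $v\in W_i$, add $\eta$ to its weight if $d_f(v)=i$, and subtract $\eta$ if $d_f(v)=i+\eta$. Switching any set of these edges preserves \eqref{eq:two} and keeps all weights in $[0,1]$.

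Say that $a$ of the available switches add $\eta$ and $b$ subtract it, so that $a+b\ge D$. We can then change $d_f(z)$ by $j\eta$ for any integer $-b\le j\le a$, which gives at least $\eta D$ possible values of $\lfloor d_f(z)\rfloor$. One of these is the value of $\lfloor d_f(z')\rfloor$ for at most $|Z|/(\eta D)$ previously visited vertices $z'$, and we switch edges to attain it. Later visits do not change $d_f(z)$. Thus, at the end,
\begin{equation}\label{eq:spread}
\#\{z\in Z:\lfloor d_f(z)\rfloor=k\}\le\frac{|Z|}{\eta D}+1\qquad\text{for every integer }k.
\end{equation}

To round $f$, take new nodes $s,s_0,\dots,s_d$. For each $i$ and each edge $vz$ with $v\in W_i$ and $z\in Z$, send $f(vz)$ units of flow around the cycle $s\to s_i\to v\to z\to s$. Apply Lemma~\ref{lem:flow} to the sum of these flows. Let $H$ consist of the edges between $W$ and $Z$ whose flow is rounded to $1$, together with the edges of weight $1$ inside $W$ or inside $Z$.

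The edges inside $W$ and inside $Z$ have integer weights, by \ref{B1}. So the arcs $s_i\to v$ and $z\to s$ show that $d_H(u)\in\{\lfloor d_f(u)\rfloor,\lceil d_f(u)\rceil\}$ for every $u\in V(G)$, and the arc $s\to s_i$ shows that
\[
\sum_{v\in W_i}d_H(v)\le\sum_{v\in W_i}d_f(v)+1\overset{\eqref{eq:two}}{\le} im+\eta m+1.
\]
Hence every vertex of $W_i$ has degree $i$ or $i+1$ in $H$, and at most $\eta m+1$ have degree $i+1$. The vertices of degree $k$ in $H$ therefore consist of between $m-\eta m-1$ and $m$ vertices of $W_k$, at most $\eta m+1$ other vertices of $W$, and, by \eqref{eq:spread}, at most $2|Z|/(\eta D)+2$ vertices of $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$. Let $\eta=\eps/20$ and $p=\eta^2$, and take $\lambda\ll\gamma\ll\eps$. The case $d=0$ is trivial, so let $d\ge1$, which gives $n\ge1/\lambda$.

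Suppose first that $d<n^{1/4}$. By Lemma~\ref{lem:var} and Chebyshev's inequality, the probability that $|S_k-\mu_k|>\frac{\eps n}{2(d+1)}$ for some $k$ is at most $32(d+1)^3/(\eps^2n)<1$. As $H_0$ has $S_{k+1}-S_k$ vertices of degree $k$, some outcome of $H_0$ is the subgraph we want.

Suppose now that $d\ge n^{1/4}$, and use Lemma~\ref{lem:labels} to fix labels satisfying \ref{A1} and \ref{A2}. Write $a\approx b$ if $a-b=O(\gamma)$, and note that $1/d$ and $d/n$ are at most $\gamma$. List the vertices as $v_1,\dots,v_n$ in non-decreasing order of degree in $H_0$. If $d_{H_0}(v_r)=j$, then, by \ref{A2}, at least $(1-\gamma)\mu_j$ vertices precede $v_r$ and at least $(1-\gamma)\mu_{d-j}$ follow it. Together with \ref{A1} for $J=[1-x_{v_r},1]$, this gives
\begin{equation}\label{eq:rank}
\frac rn\approx\frac{d_{H_0}(v_r)}{d}\approx x_{v_r}\qquad\text{for all }1\le r\le n.
\end{equation}
Call a set of consecutive vertices in the list a \emph{block}. By \eqref{eq:rank}, each block $R$ is sandwiched between two sets of the form $\{u:x_u\in J\}$, where $J$ is a (possibly empty) interval with $|J|\approx|R|/n$. Thus, by \ref{A1},
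\begin{equation}\label{eq:block}
\frac{d_G(v,R)}{d}\approx\frac{|R|}{n}\qquad\text{for every vertex $v$ and every block $R$.}
\end{equation}

Let $m=\lfloor(1-p)n/(d+1)\rfloor$ and $h=\lfloor d/2\rfloor$. Cut the list into blocks
\[
W_0,\ \dots,\ W_h,\ Z,\ W_{h+1},\ \dots,\ W_d,
\]
in this order, with $|W_i|=m$ for each $i$, and let $W=V(G)\setminus Z$. There are $(\frac{1-p}{2}+O(\gamma))n$ vertices on each side of $Z$. Hence, by \eqref{eq:rank} and \eqref{eq:block}, for all $v\in V(G)$ and $z\in Z$,
\begin{equation}\label{eq:Z}
\frac{d_G(v,Z)}{d}\approx\frac{|Z|}{n}\approx p\qquad\text{and}\qquad \Big|x_z-\frac12\Big|\le\frac p2+O(\gamma).
\end{equation}
In particular, $d_G(v,Z)>0$. For each $0\le i\le d$ and $v\in W_i$, define
\[
\theta_v=\frac{i-d_{H_0}(v,W)}{d_G(v,Z)}.
\]

\begin{claim}\label{clm:theta}
For each $0\le i\le d$ and $v\in W_i$, we have $0\le\theta_v\le1$ and $\theta_v=i/d\pm\eta$.
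\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:theta}]
\renewcommand{\qedsymbol}{$\boxdot$}
Suppose that $W_i$ precedes $Z$, so that $i\le d/2$. Then $v$ is among the first $(i+1)m\le(1-\gamma)\mu_{i+1}$ vertices of the list. By \ref{A2}, we have $d_{H_0}(v)\le i$, and so $\theta_v\ge0$.

By \eqref{eq:rank},
\[
x_v\approx \frac{d_{H_0}(v)}d\approx \frac{im}n\approx\frac{(1-p)i}d\le\frac{1-p}2.
\]
Any $z\in Z$ joined to $v$ in $H_0$ has $x_z\ge1-x_v$, and so $x_z\approx(1+p)/2$ by \eqref{eq:Z}. By \ref{A1}, there are only $O(\gamma d)$ such $z$. Therefore $d_{H_0}(v,W)/d\approx(1-p)i/d$, and, by \eqref{eq:Z} and as $\gamma\ll\eps$,
\[
\theta_v=\frac{pi/d+O(\gamma)}{p+O(\gamma)}=\frac id\pm\eta.
\]
In particular, $\theta_v\le1/2+\eta\le1$.

If $W_i$ follows $Z$, then reverse the list and replace each label $x_u$ by $1-x_u$. This replaces $H_0$ by $G\setminus H_0$ and $i$ by $d-i\le d/2$, and it preserves \ref{A1}, \ref{A2}, \eqref{eq:rank} and \eqref{eq:Z}. The argument above then shows that
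\[
\frac{d-i-d_{G\setminus H_0}(v,W)}{d_G(v,Z)}=1-\theta_v
\]
lies in $[0,1]$ and equals $(d-i)/d\pm\eta$, as required.
\end{proof}

Define $f:E(G)\to[0,1]$ by giving weight $\theta_v$ to each edge $vz$ with $v\in W$ and $z\in Z$, weight $1$ to each edge of $H_0$ inside $W$, and weight $0$ to every other edge. Then \ref{B1} holds, and \ref{B2} holds by the definition of $\theta_v$.

By Claim~\ref{clm:theta}, we have $\theta_v\in[\eta,1-\eta]$ whenever $v\in W_i$ and $2\eta d\le i\le(1-2\eta)d$. The remaining vertices of $G$ form three blocks, namely $Z$ and the two ends of the list, of total size at most $(p+4\eta+O(\gamma))n\le n/4$. By \eqref{eq:block}, each vertex has at most $d/2$ neighbours in these blocks. So \ref{B3} holds with $D=d/2$.

Let $H$ be given by Lemma~\ref{lem:round}. As $|Z|\le2\eta^2n$, the number of vertices of any degree $0\le k\le d$ in $H$ differs from $n/(d+1)$ by at most
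\[
\Big(\frac{\eta^2n}{d+1}+1\Big)+\Big(\frac{\eta n}{d+1}+\frac{8\eta n}{d}+3\Big)\le\frac{18\eta n}{d+1}+4\le\frac{\eps n}{d+1},
\]
where the last inequality holds because $n/(d+1)\ge1/(2\lambda)$.
\end{proof}

\end{document}
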